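\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Punct}{\mathsf{Punct}}
\newcommand{\Hsf}{\mathsf H}
\newcommand{\esf}{\mathsf e}
\newcommand{\Lf}{\mathfrak L}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\refined}{\mathsf{ref}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\ev}{ev}

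\begin{document}
\title{Negative tangency and blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined punctured virtual class of Battistella--Nabijou--Ranganathan counts curves with possibly negative tangency to a normal crossings divisor. It changes when a stratum is blown up, and they asked for a formula for the change. We give a closed formula in every genus, for every iterated blowup and every lift of the tangency data, with descendants. It acts on one marking at a time, by transporting a piecewise polynomial along the corresponding tropical leg. Taken over all lifts, this transport is an isomorphism of spaces of insertions. Inverting it expresses the refined descendant invariants of a surface through those of any sufficiently fine blowup, with divided differences as coefficients. Finally, we show that in total puncturing rank one the refined class stabilises under blowups, and we identify the limit.
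\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Outline}
Let $X$ be a smooth projective variety and $D=D_1+\cdots+D_k$ a simple normal crossings divisor. We study maps
\[ (C|p_1+\cdots+p_n)\to (X|D) \]
from curves of arbitrary genus, with prescribed contact orders $\alpha_i\in\Z^k$. When all entries of the $\alpha_i$ are nonnegative, the virtual class is unaffected by blowing up strata of $D$. This is the theorem of Abramovich--Wise \cite{AW}, and it is used whenever one passes to a convenient model of the target.

Negative entries lead to the punctured maps of Abramovich--Chen--Gross--Siebert \cite{ACGS}. Battistella, Nabijou and Ranganathan \cite{BNR} equip their moduli space with a class of pure dimension,
\[ [\Punct_\Lambda(X|D)]^{\refined}, \]
where $\Lambda$ denotes the numerical data. They observe that birational invariance breaks down in three ways. The data $\Lambda$ has several lifts to a blowup, the virtual dimension depends on the lift, and the class can change even when the dimension does not. They pose the problem of finding an explicit formula for the change, preferably in tropical terms.

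We solve this problem. The formula is explained by a single construction, which also accounts for the several lifts and their different dimensions.

\subsection{The key construction: shadows}
Let $\Sigma\subseteq\R^k_{\geqslant0}$ be the tropicalisation of $(X|D)$, with coordinates $x_j$. A marking with contact order $\alpha$ tropicalises to a leg, which starts at a point $y\in\Sigma$ and travels in the direction $u=\alpha$. The possible starting points form the closed star $S(\alpha)$ of the cone spanned by the support of $\alpha$.

A \textbf{tropical insertion} is a function $\theta(y,\psi)$, piecewise polynomial in $y\in S(\alpha)$ and polynomial in a descendant variable $\psi$, which vanishes wherever the leg leaves $\Sigma$ immediately. These functions form a vector space $\Hsf(\alpha)$. A choice of $\theta_i\in\Hsf(\alpha_i)$ for every marking determines a class
\[ [\Punct_\Lambda(X|D)]^{\theta_1,\ldots,\theta_n}. \]
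The refined class is obtained from the monomials
\[ \esf(\alpha)=\prod_{\alpha_j<0}x_j. \]

Now let $\pi\colon(X'|D')\to(X|D)$ be an iterated blowup of strata, with subdivision $\Sigma'$. Each lift $\alpha'$ of $\alpha$ has its own star $S(\alpha')\subseteq S(\alpha)$. Let $s(y)\geqslant0$ be the first time at which the ray $y+su$ meets $S(\alpha')$. The \textbf{shadow} of $\theta'\in\Hsf(\alpha')$ is
\begin{equation}\label{eq:shadow}
(\sh\theta')(y,\psi)=\theta'\big(y+s(y)u,\ \psi+s(y)\big),
\end{equation}
and is zero if the ray misses $S(\alpha')$. It is an element of $\Hsf(\alpha)$.

\subsection{Main results: blowup formulae}

\begin{mainthm}\label{thm:A}
Let $\pi\colon(X'|D')\to(X|D)$ be an iterated blowup and let $\Lambda'$ be any lift of $\Lambda$. In every genus, and for all $\theta_i'\in\Hsf(\alpha_i')$,
\[ \pi_\star[\Punct_{\Lambda'}(X'|D')]^{\theta_1',\ldots,\theta_n'}
=[\Punct_\Lambda(X|D)]^{\sh\theta_1',\ldots,\sh\theta_n'}. \]
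In particular, $\pi_\star[\Punct_{\Lambda'}(X'|D')]^{\refined}-[\Punct_\Lambda(X|D)]^{\refined}$ is the class of the function
\[ \prod_{i=1}^n \big(\sh\esf(\alpha_i')\big)(y_i)-\prod_{i=1}^n\esf(\alpha_i)(y_i) \]
on the tropical moduli space, where $y_i$ is the position of the vertex carrying the $i$th leg.
\end{mainthm}

The shadows do not depend on the genus, the curve class, or the other markings. For a single blowup, with centre $\bigcap_{j\in J}D_j$, they are as follows. The lifts of $\alpha$ are determined by their tangency $c\in\{\alpha_j:j\in J\}$ to the exceptional divisor. Write $t_+=\max(t,0)$ and set
\[ m=\min\{x_j: j\in J,\ \alpha_j=c\},\qquad
s=\max\Big(\{0\}\cup\Big\{\frac{m-x_j}{\alpha_j-c}: j\in J,\ \alpha_j>c\Big\}\Big). \]
Then, with $\epsilon=1$ if $c<0$ and $\epsilon=0$ otherwise,
\begin{equation}\label{eq:one}
\sh\esf(\alpha')=(m+cs)_+^{\epsilon}
\prod_{\substack{j\in J\\ \alpha_j<c}}\big(x_j-m+(\alpha_j-c)s\big)_+
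\prod_{\substack{j\notin J\\ \alpha_j<0}}(x_j+\alpha_js)_+ .
\end{equation}

The second result goes in the opposite direction, from $X$ to $X'$. The \textbf{puncturing rank} of a contact order is its number of negative entries. A contact order of puncturing rank zero is called \textbf{ordinary}.

\begin{mainthm}\label{thm:B}
For every iterated blowup, the shadows give an isomorphism
\[ \bigoplus_{\alpha'\text{ lifting }\alpha}\Hsf(\alpha')\xrightarrow{\ \sim\ }\Hsf(\alpha). \]
If $\theta^{\alpha'}$ denote the components of $\theta$, given explicitly in \eqref{eq:inverse}, then
\[ [\Punct_\Lambda(X|D)]^{\theta_1,\ldots,\theta_n}
=\sum_{\Lambda'}\pi_\star[\Punct_{\Lambda'}(X'|D')]^{\theta_1^{\alpha_1'},\ldots,\theta_n^{\alpha_n'}}. \]
Suppose that all lifts of all the $\alpha_i$ have puncturing rank at most one. Then this identity stays within the refined theory:
\[ \prod_{i=1}^n\psi_i^{m_i}\cap[\Punct_\Lambda(X|D)]^{\refined}
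=\sum_{\Lambda'}\pi_\star\Big(\prod_{i=1}^nQ_i\cap[\Punct_{\Lambda'}(X'|D')]^{\refined}\Big). \]
Here $Q_i=\psi_i^{m_i}$ if $\alpha_i'$ is ordinary. If $\alpha_i'$ has tangency $-b<0$ to the component $D'_\rho$, then $Q_i$ is the polynomial
\[ Q_i=\frac{\Phi_i(\psi_i)-\Phi_i(\ev_i^\star D'_\rho/b)}{\ev_i^\star D'_\rho-b\psi_i},
\qquad \Phi_i(w)=w^{m_i}\prod_{\alpha_{ij}<0}(\ev_i^\star\pi^\star D_j+\alpha_{ij}w). \]
The hypothesis holds on all sufficiently fine blowups if $D$ has no triple intersections, and in particular if $X$ is a surface.
\end{mainthm}

The formula has content even when all the $\alpha_i$ are ordinary. Descendant invariants at tangent markings are not birationally invariant, and the correction terms are punctured invariants. See Example~\ref{ex:lines}.

The last result concerns the \textbf{faithful lift} of \cite[Section~6.1]{BNR}, a preferred lift for which the virtual dimension eventually stabilises. Let $k_P$ be the sum of the puncturing ranks of the markings. When $k_P=1$, the refined class is the virtual pullback $\mu^!$ of the fundamental cycle $\sum_Zm_Z[Z]$ of the stack of punctured maps to the Artin fan. Suppose that the negative tangency is with $D_a$. Call a component $Z$ \textbf{shallow} if, at its generic point, the irreducible component of the curve containing the puncture maps into no boundary divisor other than the one corresponding to $D_a$.

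\begin{mainthm}\label{thm:C}
Suppose $k_P=1$. For every sufficiently fine iterated blowup, the faithful lift $\Lambda'$ satisfies
\[ \pi_\star[\Punct_{\Lambda'}(X'|D')]^{\refined}=\mu^!\sum_{Z\text{ shallow}}m_Z[Z]. \]
In particular the refined class stabilises. For $k_P=2$, refined invariants can be unbounded along a tower of faithful lifts.
\end{mainthm}

\subsection{Relation to earlier work}
The geometric part of the proof follows the method of \cite{AW}. Johnston \cite{J1} extended this method to punctured maps marked by a realisable tropical type, and introduced tropical lifts of the kind used in Section~\ref{sec:lifts}. In \cite{J2} he proved that the class of such a stratum on a modification pushes forward to a combination of strata classes, governed by a piecewise polynomial. We work on the whole moduli space and determine the function in closed form.

Herr, Holmes and Spelier \cite{HHS} construct a different virtual class, on a space of pierced maps whose legs have finite length. They prove that it is birationally invariant after summing over all lifts, and that the refined class can be extracted from it. The idea of restoring invariance by summing over lifts is theirs, and the first identity in Theorem~\ref{thm:B} is a counterpart of their theorem for punctured maps. The description of Chow homology classes by piecewise polynomials vanishing on a subcomplex is due to Pandharipande--Ranganathan--Schmitt--Spelier \cite{PRSS}.

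What is new here is the closed formula for each individual lift, the decomposition of the space of insertions, the descendant formulae, and the stabilisation theorem.

\subsection{Proof highlights}
Section~\ref{sec:insertions} defines the classes and Section~\ref{sec:shadows} develops the combinatorics of shadows. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:invariance}. Two points drive the argument.
\begin{itemize}
\item \textbf{A leg never returns to a star.} Although $S(\alpha')$ need not be convex, it meets every line of direction $u$ in an interval. A leg therefore visits the stars of the lifts one after another, each at most once.
\item \textbf{The ambient stacks are birational.} The stacks of punctured maps to the two Artin fans are in general not birational. Each is cut out of a logarithmically smooth stack, and these ambient stacks are related by a birational correspondence. The correspondence is not proper, but it is proper over the support of the shadow.
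\end{itemize}

\subsection{Prospects}
The scope of this paper is limited. It answers the birational question of \cite{BNR} within their framework, and it neither uses nor extends their comparison with root stacks. It also says nothing about blowups whose centres are not strata. In the presence of triple intersections, we do not know whether the hypothesis in the second part of Theorem~\ref{thm:B} can always be arranged.

\subsection*{Conventions and notation}
The ground field is algebraically closed of characteristic zero. Bases of logarithmic families are fine and saturated. We assume that the nonempty intersections of components of $D$ are connected, a property preserved by strata blowups. The Artin fan of a fan $\Delta$ is $\Acal(\Delta)$.

Chow groups are those of \cite{Kresch}, with rational coefficients. We use pushforward along proper morphisms of Deligne--Mumford type, which commutes with flat, Gysin and virtual pullbacks; see \cite[Appendix~B]{BS}, \cite{Manolache} and \cite{HW}. A stack of maps to an Artin fan is tacitly replaced by a finite type open substack containing the image of the relevant space of stable maps.

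\section{Tropical insertions: construction and first properties}\label{sec:insertions}

In this section $N$ is a lattice and $\Sigma$ is any smooth fan in $N_\R$ whose cone complex is the tropicalisation of $(X|D)$. The definitions thus apply both to the original pair and to its blowups. A ray $\rho$ has a primitive generator $e_\rho$ and a divisor $D_\rho$. We write $x_\rho$ for the conewise linear function equal to $1$ on $e_\rho$ and $0$ on the other generators.

\subsection{Numerical data}
A \textbf{contact order} is a tuple of integers $\alpha=(\alpha_\rho)$ whose support spans a cone $\tau(\alpha)\in\Sigma$. Other tuples give empty moduli spaces. The \textbf{direction} of $\alpha$ is $u=\sum_\rho\alpha_\rho e_\rho\in N$.

The numerical data $\Lambda$ consists of a genus $g$, a class $\beta\in H_2(X;\Z)$, and contact orders $\alpha_1,\ldots,\alpha_n$ with $D_\rho\cdot\beta=\sum_i\alpha_{i\rho}$. We assume that $n\geqslant1$, and that $\beta\neq0$ or $2g-2+n>0$. If $\beta$ is not effective, the moduli space is empty.

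\begin{definition}
The \textbf{star} $S(\alpha)$ is the union of the cones containing $\tau(\alpha)$. The \textbf{open star} and the \textbf{exit locus} are
\begin{align*}
S^\circ(\alpha)&=\{y\in|\Sigma|: x_\rho(y)>0\text{ whenever }\alpha_\rho\neq0\},\\
\Ex(\alpha)&=\{y\in S(\alpha): x_\rho(y)=0\text{ for some $\rho$ with }\alpha_\rho<0\}.
\end{align*}
The space $\Hsf(\alpha)$ consists of the polynomials in $\psi$ whose coefficients are piecewise polynomial functions on $S(\alpha)$ vanishing on $\Ex(\alpha)$. It contains $\esf(\alpha)=\prod_{\alpha_\rho<0}x_\rho$.
\end{definition}

Here piecewise polynomial means continuous, and polynomial with rational coefficients on the cones of some rational subdivision.

\subsection{The ambient stack}\label{sec:ambient}
Let $C$ be an $n$-marked logarithmic curve, and let $v_i$ be the vertex of its tropicalisation carrying the $i$th leg. Let $t_i\in\Gamma(C,\overline M_C)$ be the function with slope one on this leg which vanishes elsewhere. Its line bundle is $\OO(p_i)$. A logarithmic map $C\to\Acal(\Sigma)$ is a section $\varphi$ of $\overline M_C^{\mathrm{gp}}\otimes N$ sending each cone of the tropicalisation of $C$ into a cone of $\Sigma$.

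Let $\Lf$ be the stack of pairs $(C,\varphi)$ of genus $g$ such that $\varphi$ has slope \emph{zero} on every leg and $\varphi(v_i)\in S(\alpha_i)$ for all $i$. It is open in the stack of prestable logarithmic maps to $\Acal(\Sigma)$, so it is algebraic and logarithmically smooth \cite[Section~3]{AW}. The positions $y_i=\varphi(v_i)$ define logarithmic morphisms
\[ \Lf\to\Acal(S(\alpha_i)). \]
Each $x_\rho(y_i)$ determines a line bundle with a section. Let $\Pf\subseteq\Lf$ be the common zero locus of the sections for which $\alpha_{i\rho}<0$.

Over $\Pf$ the functions
\begin{equation}\label{eq:punctured}
x_\rho\circ\varphi+\sum_i\alpha_{i\rho}t_i
\end{equation}
define a punctured map to $\Acal(\Sigma)$. Its underlying map is given by the associated line bundles and sections, the section being zero near $p_i$ when $\alpha_{i\rho}<0$. By \cite[Section~1.3]{BNR}, this identifies $\Pf$ with the stack of punctured maps to $\Acal(\Sigma)$ with contact orders $\alpha_i$. Moreover $\Lf$ is smooth over the Artin fan of the tropical moduli space used there.

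Put $M=\Punct_\Lambda(X|D)$. We need the following facts from \cite[Sections~3 and~4]{ACGS}. The stack $M$ is proper and Deligne--Mumford. It has a strict morphism
\[ \mu\colon M\to\Pf, \]
which parametrises stable lifts of class $\beta$ of the underlying map $C\to\Acal(\Sigma)$ along the smooth morphism $X\to\Acal(\Sigma)$. This lifting problem has a perfect obstruction theory, given by the cohomology of the pullback of the logarithmic tangent bundle $T_{X|D}$.

\subsection{Intersecting with piecewise polynomials}
Let $\Delta$ be a smooth fan, $\Delta_0$ a subfan, and $\theta$ a conewise polynomial function vanishing on $\Delta_0$. The monomials in the $x_\rho$ whose support spans a cone form a basis for the conewise polynomial functions \cite{Billera}. No monomial supported on a cone of $\Delta_0$ occurs in $\theta$.

Let $e\colon\mathfrak Y\to\Acal(\Delta)$ be a morphism from a finite type stack with affine stabilisers. Each $x_\rho$ gives a line bundle with a section on $\mathfrak Y$, and hence a Gysin operator. Expanding $\theta$ in the basis, we obtain an operator
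\[ \theta\cap{}\colon A_\star(\mathfrak Y)\to A_\star\big(\mathfrak Y\setminus e^{-1}\Acal(\Delta_0)\big). \]

\begin{lemma}\label{lem:operators}
These operators commute with each other, with flat pullback and with proper pushforward, and they are multiplicative in $\theta$. If $e$ factors through a morphism of smooth fans $h\colon\Delta'\to\Delta$, then $\theta$ and $\theta\circ h$ define the same operator.
\end{lemma}

\begin{proof}
The commutation statements hold for the Gysin operator of each divisor. A monomial whose support does not span a cone acts by zero, because its divisors have empty intersection. This gives multiplicativity. Finally, $x_\rho\circ h$ is a nonnegative integral combination of the functions attached to the rays of $\Delta'$, and the Gysin operator is additive in the divisor.
\end{proof}

\subsection{Virtual classes}
Given $\theta_i\in\Hsf(\alpha_i)$, choose smooth subdivisions $\Delta_i$ of $S(\alpha_i)$ on which the $\theta_i$ are conewise polynomial. Let $q\colon\widetilde\Lf\to\Lf$ be the logarithmic modification obtained by pulling back these subdivisions. The complement of $\Acal(\Ex(\alpha_i))$ in $\Acal(S(\alpha_i))$ is the intersection of the divisors with $\alpha_{i\rho}<0$. Hence $\theta_1\cdots\theta_n\cap[\widetilde\Lf]$ is a class on $q^{-1}\Pf$. The variable $\psi$ in $\theta_i$ acts as the cotangent line class $\psi_i$.

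\begin{definition}
For $\theta=(\theta_1,\ldots,\theta_n)$ we set
\[ [\Pf]^\theta=q_\star\big(\theta_1\cdots\theta_n\cap[\widetilde\Lf]\big),\qquad [M]^\theta=\mu^![\Pf]^\theta. \]
\end{definition}

Logarithmic modifications of logarithmically smooth stacks are birational. By Lemma~\ref{lem:operators}, these classes are therefore independent of the $\Delta_i$ and multilinear in the $\theta_i$.

For $\theta_i=\esf(\alpha_i)$ no subdivision is needed, and $[\Pf]^\theta$ is the refined intersection of the $k_P$ divisors cutting out $\Pf$. In this case $[M]^\theta=[M]^{\refined}$, by the definition in \cite[Section~1.4]{BNR}.

\begin{lemma}\label{lem:divisor}
Multiplying $\theta_i$ by $x_\rho-\alpha_{i\rho}\psi$ has the effect of capping $[M]^\theta$ with $\ev_i^\star D_\rho$.
\end{lemma}

\begin{proof}
The pullback of $\OO(D_\rho)$ to the universal curve is the line bundle of \eqref{eq:punctured}. Restrict it to $p_i$, where $\OO(p_i)$ has first Chern class $-\psi_i$.
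\end{proof}

\section{Shadows}\label{sec:shadows}

From now on $N=\Z^k$ and $\Sigma$ is a subfan of the positive orthant. A contact order for $\Sigma$ is then the same as its direction. Fix an iterated blowup $\pi\colon X'\to X$, with subdivision $\Sigma'$, so that
\[ X'=X\times_{\Acal(\Sigma)}\Acal(\Sigma'). \]
A \textbf{lift} of $\alpha$ is a contact order for $\Sigma'$ with the same direction. There are finitely many lifts.

A choice of lifts $\alpha_1',\ldots,\alpha_n'$ determines a unique lift $\Lambda'$ of $\Lambda$. Indeed, a class on $X'$ is freely specified by its pushforward and its degrees on the exceptional divisors.

\begin{remark}
The lifts of $\alpha$ correspond to the fixed components of the cocharacter $u$ acting on the toric variety of $\Sigma'$, and their nonzero entries are the normal weights. The constructions below are tropical analogues of the Bia{\l}ynicki-Birula decomposition. We will not use this.
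\end{remark}

\subsection{Lines and stars}
Let $\alpha'$ be any contact order for $\Sigma'$, with cone $\tau'$ and direction $u$. The cones containing $\tau'$ project to a fan in $N_\R/\R\tau'$, and the link of $\tau'$ maps bijectively onto its support. Every point of $S(\alpha')+\R\tau'$ can therefore be written uniquely as
\begin{equation}\label{eq:coordinates}
w+\sum_{\rho\subseteq\tau'}\hat x_\rho e_\rho,
\end{equation}
with $w$ in the link and $\hat x_\rho\in\R$. The $\hat x_\rho$ are continuous piecewise linear functions. The star $S(\alpha')$ is defined by the inequalities $\hat x_\rho\geqslant0$, and on it $\hat x_\rho=x_\rho$.

\begin{lemma}\label{lem:lines}
Suppose $u\neq0$.
\begin{enumerate}
\item A line of direction $u$ meets $S(\alpha')$ in a closed interval, possibly empty or unbounded. The interior of this interval lies in $S^\circ(\alpha')$, and in the relative interior of a single cone.
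\item The open stars of distinct contact orders with direction $u$ are disjoint. A point lies in one of them if and only if $u$ is tangent to the smallest cone containing the point.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving in the direction $u$ fixes $w$ in \eqref{eq:coordinates} and changes each $\hat x_\rho$ at the nonzero rate $\alpha'_\rho$. This gives (i). A point in the relative interior of $\sigma'$ lies in $S^\circ(\alpha')$ exactly when $\tau'\subseteq\sigma'$. This says that $\alpha'$ is the expansion of $u$ in the generators of $\sigma'$, which gives (ii).
\end{proof}

Applying (ii) to both fans shows that $S^\circ(\alpha')\subseteq S^\circ(\alpha)$ whenever $\alpha'$ lifts $\alpha$. Taking closures gives $S(\alpha')\subseteq S(\alpha)$. If $u=0$, the only lift is $\alpha'=0$ and all these sets equal $|\Sigma|$.

\subsection{Construction of the shadow}
For a lift $\alpha'$ of $\alpha$, define
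\begin{align*}
W&=\{y\in S(\alpha): y+su\in S(\alpha')\text{ for some }s\geqslant0\},\\
W^\circ&=\{y\in S(\alpha): y+su\in S^\circ(\alpha')\text{ for some }s>0\}.
\end{align*}
By \eqref{eq:coordinates}, the \textbf{entry time} of $y\in W$ into $S(\alpha')$ is
\begin{equation}\label{eq:entry}
s(y)=\max\Big(\{0\}\cup\{-\hat x_\rho(y)/\alpha'_\rho:\alpha'_\rho>0\}\Big).
\end{equation}
Inside $S(\alpha)\cap(S(\alpha')+\R\tau')$, the set $W$ is defined by the inequalities
\[ \hat x_\rho(y)+\alpha'_\rho s(y)\geqslant0\qquad\text{for }\alpha'_\rho<0, \]
and $W^\circ$ by the corresponding strict inequalities. Thus $W$ is a finite union of closed rational cones, and $y\in W$ lies in $W^\circ$ if and only if $y+s(y)u\notin\Ex(\alpha')$.

For $\theta'\in\Hsf(\alpha')$, define $\sh\theta'$ by \eqref{eq:shadow} on $W$, and by zero on $S(\alpha)\setminus W$.

\begin{lemma}\label{lem:shadow}
The set $W^\circ$ is open in $S(\alpha)$ and disjoint from $\Ex(\alpha)$. The function $\sh\theta'$ vanishes outside $W^\circ$ and belongs to $\Hsf(\alpha)$.
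\end{lemma}

\begin{proof}
Suppose $y+s_0u\in S^\circ(\alpha')$ with $s_0>0$. This point lies in $S^\circ(\alpha)$, so its $j$th coordinate is positive whenever $u_j\neq0$. In particular $y\notin\Ex(\alpha)$.

Let $\tilde y\in S(\alpha)$ be close to $y$. Then $\tilde y+s_0u$ has positive coordinates on the support of $u$, and its other coordinates are those of $\tilde y$. It therefore lies in $|\Sigma|$. Since $S^\circ(\alpha')$ is open in $|\Sigma|$, we get $\tilde y\in W^\circ$.

The function $\sh\theta'$ is piecewise polynomial on $W$. It vanishes on $W\setminus W^\circ$, because $\theta'$ vanishes on $\Ex(\alpha')$. As $S(\alpha)$ is covered by the closed sets $W$ and $S(\alpha)\setminus W^\circ$, the extension by zero is continuous.
\end{proof}

\subsection{Decomposition of the space of insertions}
If $\alpha'$ is not ordinary, the \textbf{exit time} of $z\in S(\alpha')$ is
\[ T(z)=\min\{x_\rho(z)/|\alpha'_\rho|:\alpha'_\rho<0\}. \]
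For $\theta\in\Hsf(\alpha)$, define a function on $S(\alpha')$ by
\begin{equation}\label{eq:inverse}
\theta^{\alpha'}(z,\psi)=\theta(z,\psi)-\theta\big(z+T(z)u,\ \psi+T(z)\big),
\end{equation}
omitting the second term if $\alpha'$ is ordinary. Since $T$ vanishes on $\Ex(\alpha')$, we have $\theta^{\alpha'}\in\Hsf(\alpha')$.

\begin{proposition}\label{prop:decomposition}
The map $\sum\sh\colon\bigoplus_{\alpha'}\Hsf(\alpha')\to\Hsf(\alpha)$ is an isomorphism, with inverse \eqref{eq:inverse}.
\end{proposition}

\begin{proof}
For $u=0$ both maps are the identity, so assume $u\neq0$. Fix $y\in S(\alpha)$. The point $y+su$ stays in $S(\alpha)$ for a time $s_\infty\in[0,\infty]$. If $s_\infty$ is finite, it then lies in $\Ex(\alpha)$.

By Lemma~\ref{lem:lines} there are times $0=s_0<\cdots<s_l=s_\infty$ and distinct lifts $\alpha^1,\ldots,\alpha^l$ such that, for $s>0$, the ray lies in $S^\circ(\alpha^r)$ exactly during $(s_{r-1},s_r)$. It meets no other open star. The entry time of $y$ into $S(\alpha^r)$ is $s_{r-1}$. Thus for any collection $\eta^{\alpha'}\in\Hsf(\alpha')$,
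\begin{equation}\label{eq:telescope}
\sum_{\alpha'}(\sh\eta^{\alpha'})(y,\psi)=\sum_{r=1}^l\eta^{\alpha^r}(y+s_{r-1}u,\ \psi+s_{r-1}).
\end{equation}
For $\eta^{\alpha'}=\theta^{\alpha'}$ the right-hand side telescopes to $\theta(y,\psi)$. The final term is absent if $s_\infty=\infty$, and otherwise it is a value of $\theta$ on $\Ex(\alpha)$. This proves surjectivity.

Conversely, let $\theta=\sum\sh\eta^{\alpha'}$ and take $y\in S(\alpha')\setminus\Ex(\alpha')$, so that $\alpha^1=\alpha'$. If $\alpha'$ is ordinary then $l=1$, and \eqref{eq:telescope} reads $\theta(y,\psi)=\eta^{\alpha'}(y,\psi)$. Otherwise $s_1=T(y)$, and we subtract from \eqref{eq:telescope} the same identity at $(y+s_1u,\psi+s_1)$. In both cases $\eta^{\alpha'}=\theta^{\alpha'}$.
\end{proof}

\subsection{A single blowup}

\begin{proposition}
For the blowup of $\bigcap_{j\in J}D_j$, the shadow of $\esf(\alpha')$ is given by \eqref{eq:one}.
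\end{proposition}

\begin{proof}
The new ray is generated by $e_0=\sum_{j\in J}e_j$. The functions attached to the rays of $\Sigma'$ are
\[ x_0'=\min_{j\in J}x_j,\qquad x_j'=x_j-x_0'\quad(j\in J),\qquad x_j'=x_j\quad(j\notin J). \]
A lift has entries $\alpha_0'=c$, $\alpha_j'=\alpha_j-c$ for $j\in J$, and $\alpha_j'=\alpha_j$ otherwise. No cone of $\Sigma'$ contains all the rays in $J$. Hence $c=\alpha_j$ for some $j\in J$, and on $S(\alpha')$ the minimum $x_0'$ is attained at such an index. So $x_0'=m$ there.

It follows that for the rays of $\tau'$ the functions $\hat x_\rho$ are $m$, $x_j-m$ and $x_j$ respectively. Indeed, these agree with the $x'_\rho$ on $S(\alpha')$ and transform correctly under translation by $\R\tau'$. Now \eqref{eq:entry} gives the stated $s$, and proves \eqref{eq:one} on $W$.

It remains to show that the right-hand side of \eqref{eq:one} vanishes outside $W$. Suppose it is nonzero at $y\in S(\alpha)$. For small $\delta>0$, all the listed expressions for the $\hat x_\rho$ are positive at $z=y+(s+\delta)u$. Then $z$ has nonnegative coordinates. Its support is contained in the union of the supports of $y$ and $u$, so $z\in|\Sigma|$. Moreover $x_0'(z)=m(z)$, so $z\in S^\circ(\alpha')$ and $y\in W$.
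\end{proof}

\begin{example}
Take $\alpha=(1,-1)$ and $J=\{1,2\}$. The two lifts and their shadows are
\[ \sh\esf(1,0,-2)=(x_2-x_1)_+,\qquad \sh\esf(-1,2,0)=x_2-\tfrac12(x_2-x_1)_+. \]
The first is the faithful lift, which appears in the counterexample of \cite[Section~6.2]{BNR}. Neither shadow equals $\esf(\alpha)=x_2$. Their combination with coefficients $\frac12$ and $1$ does.
\end{example}

\section{Proof: the blowup formula}\label{sec:proof}

Fix a lift $\Lambda'$. Let $\Lf'$, $\Pf'$ and $\mu'\colon M'\to\Pf'$ be the objects of Section~\ref{sec:ambient} for $X'$. We write $u_i$, $W_i$, $W_i^\circ$ and $s_i$ for the data attached to the $i$th marking.

\subsection{Tropical lifts}\label{sec:lifts}
Let $\varphi\colon\Gamma\to\Sigma$ be a tropical map which is constant on legs, with $y_i=\varphi(v_i)\in S(\alpha_i)$. Restore the slopes of the legs by setting
\[ F=\varphi+\sum_it_iu_i\colon\Gamma\to N_\R. \]
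A \textbf{tropical lift} is a subdivision $\Gamma'$ of $\Gamma$, with finitely many new vertices on edges and legs, satisfying two conditions.
\begin{enumerate}
\item[(L1)] The map $F$ sends each bounded edge of $\Gamma'$ into a cone of $\Sigma'$, and sends the vertex $v_i'$ carrying the $i$th leg into $S(\alpha_i')$.
\end{enumerate}
An oriented bounded edge of $\Gamma'$ then has a contact order for $\Sigma'$, given by the slopes of the functions $x_\rho\circ F$. We assign $\alpha_i'$ to the $i$th leg.
\begin{enumerate}
\item[(L2)] At each new vertex, the incoming and outgoing contact orders differ.
\end{enumerate}

\begin{lemma}\label{lem:lift}
A tropical lift exists if and only if $y_i\in W_i$ for all $i$, and it is then unique. The distance from $v_i$ to $v_i'$ is $s_i(y_i)$. The pieces of any one edge or leg of $\Gamma$ have pairwise distinct contact orders.
\end{lemma}

\begin{proof}
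By (L2), an edge or leg of slope zero is not subdivided. Consider one of nonzero slope. By Lemma~\ref{lem:lines}, a bounded piece has a given contact order precisely when it lies in the corresponding star, and each star cuts out an interval. So a bounded edge must be subdivided exactly at the points where it passes from one open star to another.

On the $i$th leg, let $\ell$ be the distance from $v_i$ to $v_i'$. Condition (L1) requires $y_i\in W_i$ and $\ell\geqslant s_i(y_i)$. If $\ell>s_i(y_i)$, the last bounded piece has contact order $\alpha_i'$, contrary to (L2). If $\ell=s_i(y_i)$, no bounded piece has this contact order. In that case the segment from $v_i$ to $v_i'$ lies in $S(\alpha_i)$, and it is subdivided in the same way as a bounded edge.
\end{proof}

The last assertion shows that (L2) is preserved when edges of $\Gamma'$ are contracted.

\subsection{The comparison stack}
Define $\Lf''$ as follows. An object over a logarithmic scheme $B$ consists of $(C,\varphi)\in\Lf(B)$, $(C',\varphi')\in\Lf'(B)$, and a morphism of marked logarithmic curves $\kappa\colon C'\to C$ given by subdividing edges and legs. We require that
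\[ \varphi'+\sum_it_i'u_i=\kappa^\star\Big(\varphi+\sum_it_iu_i\Big), \]
and that (L2) holds at every geometric point. We again call this common function $F$.

Let $\ell_i\in\Gamma(B,\overline M_B)$ be the distance from $v_i$ to $v_i'$. Near $p_i'$ we have $t_i=t_i'+\ell_i$. Writing $y_i'=\varphi'(v_i')$, we obtain
\begin{equation}\label{eq:transport}
y_i'=y_i+\ell_iu_i,\qquad \psi_i'=\psi_i+c_1(\OO(\ell_i)).
\end{equation}

Choose smooth subdivisions $\Delta_i$ of $S(\alpha_i)$ in which both $W_i$ and $S(\alpha_i)\setminus W_i^\circ$ are subfans. This is possible by Lemma~\ref{lem:shadow}. In the resulting modification $\widetilde\Lf$ of $\Lf$ there are substacks
\[ \mathfrak Z\subseteq\widetilde\Lf_W\subseteq\widetilde\Lf. \]
Here $\widetilde\Lf_W$ is the preimage of $\prod_i\Acal(W_i)$, and is open. The substack $\mathfrak Z$ is the locus lying over none of the $\Acal(S(\alpha_i)\setminus W_i^\circ)$. It is closed in $\widetilde\Lf$, and we give it the reduced structure.

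\begin{proposition}\label{prop:ambient}
\leavevmode
\begin{enumerate}
\item The morphism $\Lf''\to\Lf'$ is strict and \'etale.
\item The logarithmic base change of $\Lf''\to\Lf$ to $\widetilde\Lf$ factors through $\widetilde\Lf_W$. It is proper, birational and of Deligne--Mumford type over $\widetilde\Lf_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $(C',\varphi')$ over $B$. At a geometric point, a lift to $\Lf''$ is a choice of a proper subset of vertices to erase. These must be bivalent of genus zero, with $F$ linear across them and with (L2) satisfied.

Such a choice does determine an object of $\Lf$. The edge lengths of $C$ are sums of edge lengths of $C'$, and $F$ descends. A segment contained in $|\Sigma|$ lies in a single cone, because $\Sigma$ is a subfan of an orthant. This shows that $\varphi$ maps to $\Sigma$ and that $y_i\in S(\alpha_i)$.

A contraction of rational chains extends uniquely to an \'etale neighbourhood; see \cite[Appendix~B]{AMW}. On a nearby curve one erases the vertices which specialise only to erased vertices. These still satisfy the required conditions, with (L2) following from Lemma~\ref{lem:lift}. So the morphism is \'etale. The choice involves only the underlying contraction, so the morphism is strict. In particular $\Lf''$ is algebraic and logarithmically smooth.

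(ii) Subdivisions of a logarithmic curve over $B$ correspond to subdivisions of its tropicalisations which have edge lengths in $\overline M_B$ and are compatible with generisation. Lifting an object of $\Lf(B)$ is therefore a purely tropical problem, as in \cite{AW,J1}.

Work in a chart of $\Lf$ with tropical moduli cone $\sigma$. Let $\sigma_W\subseteq\sigma$ be the locus where $y_i\in W_i$ for all $i$. By Lemma~\ref{lem:lift}, the points of $\sigma_W$ are those admitting a tropical lift, and this lift is unique. Only finitely many combinatorial types of lift occur. The lifts of a given type form the relative interior of a rational cone, which maps injectively to $\sigma$. We give it the lattice on which all the new edge lengths are integral.

Conditions (L1) and (L2) persist on the faces of these cones. By uniqueness, the cones therefore form a fan with support $\sigma_W$, equipped with compatible finite-index sublattices. Over the chart, $\Lf''$ is the base change of the corresponding toric stack over $\Acal(\sigma)$.

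After passing to $\widetilde\Lf$, the set $\sigma_W$ becomes the subfan defining $\widetilde\Lf_W$. Over this subfan our morphism is a subdivision followed by a root construction. It is thus proper and of Deligne--Mumford type. It is an isomorphism over the locus of trivial logarithmic structure, which is dense in source and target.
\end{proof}

\subsection{Identifying spaces}
Put $\Pf''=\Lf''\times_{\Lf'}\Pf'$.

\begin{lemma}\label{lem:commute}
The morphism $\Pf''\to\Lf$ factors through $\Pf$. Over $\Pf''$, the underlying maps of the two punctured maps fit into a commutative square
\[
\begin{tikzcd}
C'\ar[r]\ar[d,"\kappa"']&\Acal(\Sigma')\ar[d]\\
C\ar[r]&\Acal(\Sigma).
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Write $x_j=\sum_\rho r_{j\rho}x_\rho$, where $\rho$ runs over the rays of $\Sigma'$ and $r_{j\rho}\geqslant0$. Then $u_{ij}=\sum_\rho r_{j\rho}\alpha'_{i\rho}$. Call the pair $(i,j)$ \emph{special} if some $\rho$ has $r_{j\rho}>0$ and $\alpha'_{i\rho}<0$. For a special pair, the section attached to $x_j(y_i')$ vanishes on $\Pf''$.

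Suppose $u_{ij}<0$. Then $(i,j)$ is special, and the $j$th coordinate $F_j$ decreases from $v_i$ to $v_i'$. Along this chain, $F_j$ is therefore the sum of $x_j(y_i')$ and a nonnegative function. Hence its section vanishes near the whole fibre $\kappa^{-1}(p_i)$. Likewise the section attached to $x_j(y_i)=x_j(y_i')+|u_{ij}|\ell_i$ vanishes, which proves the first claim.

Both maps $C'\to\Acal(\Sigma)$ are given by the line bundles of the $F_j$, so it remains to compare the sections. If $u_{ij}<0$, both are zero near $\kappa^{-1}(p_i)$. If $u_{ij}\geqslant0$ and $(i,j)$ is special, both are zero near $p_i'$. Everywhere else, both are the canonical section attached to $F_j\in\overline M_{C'}$.
\end{proof}

\begin{proposition}\label{prop:cartesian}
Stabilisation defines a morphism $\pi\colon M'\to M$ and a cartesian square of algebraic stacks
\[
\begin{tikzcd}
M'\ar[r,"\pi"]\ar[d,"\mu''"']&M\ar[d,"\mu"]\\
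\Pf''\ar[r]&\Pf.
\end{tikzcd}
\]
The morphism $\mu'$ is the composite of $\mu''$ with the \'etale morphism $\Pf''\to\Pf'$. Its obstruction theory is the pullback of the obstruction theory of $\mu$.
\end{proposition}

\begin{proof}
For a punctured map to $X'$, the degree of $D'_\rho$ on a component is the sum of the $\rho$th entries of the outgoing contact orders. Also, some combination of the $D'_\rho$ is $\pi$-ample. So a component contracted in $X$ is contracted in $X'$ if and only if its outgoing contact orders sum to zero.

Take a stable punctured map $C'\to X'$, and let $\kappa\colon C'\to C$ be the stabilisation of its composite to $X$. On a component contracted in $X$ every $D_j$ has degree zero, so the outgoing slopes of $F$ sum to zero.

Suppose such a component is rational with a single special point. Then $F$ has slope zero there, so the contact order is zero. The component is contracted in $X'$, contradicting stability. Therefore $\kappa$ contracts only chains of rational components with two special points. The function $F$ is linear across these components, and (L2) holds because they are not contracted in $X'$.

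We obtain an object of $\Pf''$. Since $\kappa_\star\OO_{C'}=\OO_C$, Lemma~\ref{lem:commute} shows that the stable map $C\to X$ lifts the resulting map $C\to\Acal(\Sigma)$. This defines $M'\to M\times_\Pf\Pf''$.

Conversely, by Lemma~\ref{lem:commute} an object of the fibre product gives a map
\[ C'\to X\times_{\Acal(\Sigma)}\Acal(\Sigma')=X'. \]
It is stable by (L2) and the stability of $C\to X$. Its class has the correct pushforward and the correct degrees on the $D'_\rho$, so it equals $\beta'$. The two constructions are mutually inverse.

Finally, $T_{X'|D'}=\pi^\star T_{X|D}$ and $R\kappa_\star\OO_{C'}=\OO_C$. Across a square-zero extension, the torsor of local lifts of $C'$ to $X'$ is the pullback of the torsor of local lifts of $C$ to $X$. This identifies the obstruction theories, as in \cite[Section~6]{AW}.
\end{proof}

\subsection{Identifying virtual classes}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
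Refine $\Delta_i$ so that $\sh\theta_i'$ is conewise polynomial. Choose smooth subdivisions $\Delta_i'$ of $S(\alpha_i')$ on which the $\theta_i'$ are conewise polynomial. Consider the graph
\[ G_i=\{(y,s_i(y)):y\in W_i\}\subseteq N_\R\times\R. \]
Give it the structure of a smooth fan, for the lattice $N\times\Z$, such that
\[ (y,s)\mapsto y,\qquad (y,s)\mapsto y+su_i \]
define morphisms of fans to $\Delta_i$ and $\Delta_i'$ respectively.

By Lemma~\ref{lem:lift}, the pair $(y_i,\ell_i)$ on $\Lf''$ takes values in $G_i$. Pulling back these fan structures gives a logarithmic modification $\widehat\Lf\to\Lf''$ with morphisms $\widehat\Lf\to\Acal(G_i)$. By Proposition~\ref{prop:ambient} we have proper birational morphisms
\[ \widetilde\Lf_W\xleftarrow{\ a\ }\widehat\Lf\xrightarrow{\ b\ }\widetilde\Lf'\times_{\Lf'}\Lf''. \]
On $G_i$ consider the function
\[ \Theta_i(y,s,\psi)=\theta_i'(y+su_i,\psi+s)=(\sh\theta_i')(y,\psi). \]
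It vanishes unless $y\in W_i^\circ$, or equivalently unless $y+su_i\notin\Ex(\alpha_i')$. These two descriptions of the same condition show that $a^{-1}\mathfrak Z$ and the preimage of $\Pf''$ have the same reduction $\widehat{\mathfrak Z}$. Put
\[ \xi=\Theta_1\cdots\Theta_n\cap[\widehat\Lf]\in A_\star(\widehat{\mathfrak Z}), \]
where the variable $\psi$ in $\Theta_i$ acts as the class $\psi_i$ of $C$.

The morphism $h'\colon\widehat{\mathfrak Z}\to\Pf''$ is proper. So is $h\colon\widehat{\mathfrak Z}\to\Pf$, because $a$ is proper and $\mathfrak Z$ is closed in $\widetilde\Lf$. We compute both pushforwards of $\xi$.

First use the expression $\Theta_i=\sh\theta_i'$. By Lemma~\ref{lem:operators} and the birationality of $a$,
\[ a_\star\xi=\prod_i\sh\theta_i'\cap[\widetilde\Lf_W]=\prod_i\sh\theta_i'\cap[\widetilde\Lf]\qquad\text{in }A_\star(\mathfrak Z). \]
The second equality holds because $\widetilde\Lf_W$ is an open neighbourhood of $\mathfrak Z$. Hence $h_\star\xi=[\Pf]^{\sh\theta'}$.

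Now use the other expression. By \eqref{eq:transport} and Lemma~\ref{lem:operators}, the operator $\Theta_i$ equals $\theta_i'(y_i',\psi_i')$. Since $b$ is birational, $h'_\star\xi$ is the \'etale pullback of $[\Pf']^{\theta'}$.

By Proposition~\ref{prop:cartesian}, $\mu^!\xi$ is a class on $M\times_\Pf\widehat{\mathfrak Z}=M'\times_{\Pf''}\widehat{\mathfrak Z}$. Virtual pullback commutes with proper pushforward. So $\mu^!\xi$ pushes forward to $[M']^{\theta'}$ on $M'$, and to $[M]^{\sh\theta'}$ on $M$. The theorem follows.
\end{proof}

\begin{remark}
The morphism $\pi\colon M'\to M$ is compatible with evaluation. By the projection formula, Theorems~\ref{thm:A} and~\ref{thm:B} may be capped with classes pulled back from the strata of $X$ to which the markings map.

If $\alpha'$ is ordinary, every ray of direction $u$ starting in $S(\alpha)$ eventually enters $S(\alpha')$. Thus $\sh 1=1$, and Theorem~\ref{thm:A} recovers the result of \cite{AW} for iterated blowups.
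\end{remark}

\section{Birational invariance}\label{sec:invariance}

\subsection{Inverting the blowup formula}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The isomorphism is Proposition~\ref{prop:decomposition}. For the first identity, substitute $\theta_i=\sum_{\alpha_i'}\sh\theta_i^{\alpha_i'}$, expand by multilinearity, and apply Theorem~\ref{thm:A} to each term.

For the second identity, fix a marking and take $\theta=\psi^m\esf(\alpha)$. Put
\[ d_j=x_j-\alpha_j\psi,\qquad d'_\rho=x_\rho-\alpha'_\rho\psi. \]
By Lemma~\ref{lem:divisor}, these act on $M'$ as $\ev^\star\pi^\star D_j$ and $\ev^\star D'_\rho$. The $d_j$ are invariant under the flow $(y,\psi)\mapsto(y+su,\psi+s)$, and
\[ \theta=\Phi(\psi),\qquad\text{where }\Phi(w)=w^m\prod_{\alpha_j<0}(d_j+\alpha_jw). \]
If $\alpha'$ is ordinary then so is $\alpha$, and $\theta^{\alpha'}=\psi^m$. Otherwise let $\alpha'_\rho=-b$ be its unique negative entry. Then $T=x_\rho/b$, so $\psi+T=d'_\rho/b$. Also $\esf(\alpha')=x_\rho=d'_\rho-b\psi$. Formula \eqref{eq:inverse} becomes
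\[ \theta^{\alpha'}=\Phi(\psi)-\Phi(d'_\rho/b)
=\esf(\alpha')\cdot\frac{\Phi(\psi)-\Phi(d'_\rho/b)}{d'_\rho-b\psi}, \]
as required.

Finally, suppose $\Sigma$ has dimension at most two. A lift of $\alpha_i$ has two negative entries only if $-u_i$ lies in the interior of a two-dimensional cone of $\Sigma'$. This is excluded as soon as $\Sigma'$ contains the rays through all the nonzero $-u_i$ which lie in $|\Sigma|$.
\end{proof}

For instance, suppose that $D$ has no triple intersections and that each marking has puncturing rank at most one. Then the hypothesis holds on every iterated blowup. Let $b(\Lambda)$ be the product of the absolute values of the negative tangencies. Without descendants, the formula becomes
\[ \frac{[\Punct_\Lambda(X|D)]^{\refined}}{b(\Lambda)}
=\sum_{\Lambda'}\frac{\pi_\star[\Punct_{\Lambda'}(X'|D')]^{\refined}}{b(\Lambda')}, \]
where the sum is over the lifts in which the ordinary markings remain ordinary.

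\begin{example}\label{ex:lines}
Consider lines in $(\mathbb P^2|L_1+L_2)$ with $\alpha_1=(1,0)$ and $\alpha_2=(0,1)$. Insert $\psi_1$, and require $p_2$ to map to a general point of $L_2$. The curves form a pencil in which $L_1$ is the first marked section. The invariant is therefore $-L_1^2=-1$.

Blow up $L_1\cap L_2$. For the ordinary lift, the same computation gives $-(L_1')^2=0$. The other lift of $\alpha_1$ is $(1,0,-1)$, for which $Q_1=-1$. There is exactly one curve with these data, namely $L_2'$ punctured at its intersection with the exceptional divisor, and it is unobstructed. The punctured lift of $\alpha_2$ has $Q_2=0$. Theorem~\ref{thm:B} thus reads $-1=0-1$.
\end{example}

\subsection{Stabilisation}
We recall the faithful lift when all puncturing ranks are at most one \cite[Section~6.1]{BNR}. For a blowup with $|J|\geqslant2$, it takes $c$ to be the smallest nonnegative entry among the $\alpha_j$ with $j\in J$. For an iterated blowup one repeats this choice. Ordinary markings remain ordinary. A puncture with negative tangency to $D_a$ keeps exactly one negative entry, at the strict transform of $D_a$.

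\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose $k_P=1$. The ordinary markings have shadow $1$. At the puncture, $\theta=\sh\esf(\alpha')$ is piecewise linear, and $\esf(\alpha')=x_a'$ is the function attached to the ray through $e_a$ in $\Sigma'$.

Fix a finite type open substack of $\Lf$ containing the image of $M$. In it, $\Pf$ is a Cartier divisor with finitely many irreducible components $Z$. Each determines a lattice point $y_Z\in S(\alpha)$, whose $j$th coordinate is the vanishing order along $Z$ of the section attached to $x_j$ at the puncture. Thus $m_Z=x_a(y_Z)$, and $Z$ is shallow exactly when $y_Z\in\R_{>0}e_a$.

The stack $\Lf$ is normal, so a logarithmic modification is an isomorphism over the generic point of every divisor. Theorem~\ref{thm:A} therefore gives
\[ \pi_\star[M']^{\refined}=\mu^!\sum_Z\theta(y_Z)[Z]. \]
If $Z$ is shallow, then $y_Z\in S(\alpha')$ and $\theta(y_Z)=x_a'(y_Z)=m_Z$.

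For the other components, consider the ratio $R=x_a/\sum_jx_j$. Choose $\delta>0$ such that $R(y_Z)<1-\delta$ for all $Z$ which are not shallow. Along the ray $y_Z+su$ the coordinate $x_a$ decreases and no other coordinate does. So $R$ remains below $1-\delta$. Consequently $\theta(y_Z)=0$ for all these $Z$, provided that $R\geqslant1-\delta$ on the star of $e_a$ in $\Sigma'$.

This last condition can be achieved. Blowing up in turn the intersections of $D_a$ with each of the other components replaces every generator $e$ adjacent to $e_a$ by $e+e_a$. It suffices to repeat this enough times. The condition is inherited by all refinements, which proves the first assertion.

For the second assertion, let $X$ be a surface on which $D_1$ and $D_2$ meet in a point. Take $g=0$, $\beta=0$ and
\[ \alpha_1=\alpha_2=(0,-1),\qquad \alpha_3=(0,2). \]
The stable maps are the constant maps to $D_2$, so $M=D_2$ and $\mu$ is unobstructed. Both punctures impose the divisor $D_2$. The refined class therefore has degree $D_2^2$.

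Blow up $D_1\cap D_2$, and then repeatedly blow up the point where the latest exceptional divisor meets the strict transform $D_2'$. The faithful lift has the same form, with $D_2'$ in place of $D_2$. After $r$ blowups, each puncture has shadow $(x_2-rx_1)_+$, and the refined invariant is $(D_2')^2=D_2^2-r$.
\end{proof}

\end{document}
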